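\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,setspace}
\usepackage[colorlinks]{hyperref}
\setlist{noitemsep}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{\textbf{\Large When Information Reduces Disagreement:\\ A Characterization and Applications}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Do Bayesians with different priors expect public information to bring them closer? We answer without ordering the states, priors, or signals. With $n$ individuals and at least $n+2$ states, essentially one continuous, quasiconvex, and symmetric measure of disagreement is always expected to fall. For two individuals it is the Hellinger distance, suitably scaled. Unless a measure is an increasing function of this one, some experiment raises it after every signal. The bound on the number of states is sharp. We also show that declining gains from betting are the only restriction Bayes' rule places on two individuals' forecasts, and we derive sharp limits to polarization.
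\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\newpage
\onehalfspacing

\section{Introduction}

People who disagree often look to evidence to settle the matter. In the long run, Bayesian theory is on their side (Blackwell and Dubins, 1962). For a single experiment, the leading result is due to Kartik, Lee, and Suen (2021), hereafter KLS. If the state is a number, the priors are ranked by likelihood ratio, and signals have monotone likelihood ratios, then each of two individuals expects a more informative experiment to leave their posterior means closer. But many disputes involve several issues, or rival explanations that cannot be placed on a line. Is there still a sense in which everyone must expect information to reduce disagreement? If so, how many such senses are there?

An example shows the difficulty. Anne's prior over three states is $(0.4,0.5,0.1)$ and Bob's is $(0.1,0.5,0.4)$. A test reports ``left'' in the first state and ``right'' in the third, and it flips a fair coin in the second. After ``left,'' the beliefs are $(\frac{8}{13},\frac{5}{13},0)$ and $(\frac27,\frac57,0)$; ``right'' is symmetric. The total variation distance rises from $0.3$ to $30/91\approx0.33$ \emph{whatever the test reports}. The Euclidean distance also rises for sure. So does the gap between means, if the three states have values $0$, $2$, and $1$. We call this \emph{sure polarization}.

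\paragraph{One measure survives.}
Section~\ref{sec:main} considers $n$ individuals with beliefs $\beta=(\beta_1,\dots,\beta_n)$ over a finite set of states. We allow any measure of disagreement that is continuous, quasiconvex, zero at consensus, and symmetric across individuals and across states. Define
\begin{equation}\label{e:H}
H(\beta)\equiv 1-\Big(\sum_{\omega}\prod_{i=1}^n\beta_i(\omega)^{1/n}\Big)^{n}.
\end{equation}
For $n=2$, this is an increasing function of the Hellinger distance. In the example it falls from $0.19$ to about $0.11$.

Theorem~\ref{thm:main} gives a dichotomy when there are at least $n+2$ states. Every individual expects a more informative experiment to leave $H$ lower, for all priors and all experiments. Any measure that is not an increasing function of $H$ can be raised with certainty by some experiment. So a weak requirement, that evidence never be guaranteed to drive people apart, determines how disagreement is ranked. Once the scale is chosen correctly, it also delivers the comparative static of KLS for that measure, with no ordering assumptions. Uniqueness fails with $n+1$ or fewer states.

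That $H$ falls follows from H\"older's inequality. Our contribution is the converse, which assumes no additivity, smoothness, or data-processing property. We also drop each symmetry requirement in turn. Treating individuals unequally leads to R\'enyi divergences. Treating states unequally, as the gap between means does, only adds weights to the sum in \eqref{e:H}.

\paragraph{Applications.}
We then take the order-free approach to two further questions about a pair of individuals.

\paragraph{\emph{Speculative betting.}}
The number $H$ is what Anne gains from betting at Bob's odds if her relative risk aversion is two. Section~\ref{sec:betting} considers all concave utilities. Anne expects information to lower her gain under each of them, and Proposition~\ref{prop:attain} shows that Bayes' rule implies nothing else: any distribution of forecasts that satisfies these inequalities can arise. Proposition~\ref{prop:envelope} uses bets to describe every measure that Anne expects to fall and that respects garbling of the state, whether or not it is symmetric or quasiconvex.

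\paragraph{\emph{Polarization.}}
Section~\ref{sec:polar} asks how far public evidence can push beliefs apart in total variation. If priors are $\epsilon$ apart, each individual expects the posteriors to be at most $2\epsilon-\epsilon^2$ apart. Each assigns probability at most $\epsilon(2-\delta)/\delta$ to the distance ever reaching $\delta$. Both bounds are sharp.

\section{When Information Reduces Disagreement}\label{sec:main}

There are $n\ge2$ individuals and a set $\Omega$ of $L\geq 2$ states. A \emph{profile} $\beta=(\beta_1,\dots,\beta_n)$ lists beliefs on $\Omega$ that have a common support. The set of profiles, $\mathcal B$, is convex. For $K\ge1$, let $\mathcal B_K$ be the profiles with $\beta_i\le K\beta_j$ for all $i,j$. Throughout, ``increasing'' is meant in the weak sense.

An \emph{experiment} $\mathcal E$ specifies a finite set of signals and commonly accepted likelihoods $p(s|\omega)$. Individual $i$ assigns signal $s$ probability $\Prob_i(s)$ and takes expectations $\E_i^{\mathcal E}$. Everyone agrees on which signals have probability zero, and we ignore those. The profile of posteriors after $s$ is $\beta^s$. Experiment $\mathcal E$ is \emph{more informative} than $\tilde{\mathcal E}$ if the latter's signal can be produced from the former's by a randomization that does not depend on the state (Blackwell, 1953).

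A \emph{disagreement measure} is a function $D:\mathcal B\to[0,\infty)$ that is
\begin{enumerate}[label=\roman*.]
\item zero whenever $\beta_1=\dots=\beta_n$;
\item continuous on each $\mathcal B_K$; and
\item quasiconvex: $D(t\beta+(1-t)\beta')\le\max\{D(\beta),D(\beta')\}$ for $t\in[0,1]$.
\end{enumerate}
The last condition says that if everyone attaches the same probabilities to two scenarios, they disagree no more than they would in the more contentious scenario. Examples include norms of $\beta_1-\beta_2$, Wasserstein distances, the gap between means, all $f$-divergences, and sums or maxima of these over pairs of individuals. A measure is \emph{anonymous} if it is unchanged by permuting individuals, and \emph{neutral} if it is unchanged by permuting states.

We compare two properties. Say that \emph{information reduces} $D$ if, for every profile $\beta$, every individual $i$, and every $\mathcal E$ more informative than $\tilde{\mathcal E}$,
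\begin{equation}\label{e:reduces}
\E_i^{\mathcal E}\big[D(\beta^s)\big]\le \E_i^{\tilde{\mathcal E}}\big[D(\beta^{\tilde s})\big].
\end{equation}
Say that $D$ is \emph{immune to sure polarization} if there is no profile and experiment for which $D(\beta^s)>D(\beta)$ after every signal. The first property implies the second, by taking $\tilde{\mathcal E}$ uninformative. The second is ordinal and involves nobody's expectations.

\begin{theorem}\label{thm:main}
Let $L\ge n+2$, and let $D$ be an anonymous and neutral disagreement measure.
\begin{enumerate}[label=(\alph*)]
\item $D$ is immune to sure polarization if and only if $D=\phi(H)$ for an increasing $\phi$.
\item Information reduces $D$ if and only if $D=\phi(H)$ for an increasing and concave $\phi$.
\end{enumerate}
If instead $L\le n+1$, information reduces some anonymous and neutral disagreement measure that is not a function of $H$.
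\end{theorem}

With two individuals and four states, for example, there are experiments that are certain to raise the Jensen--Shannon divergence or the symmetrized Kullback--Leibler divergence. No rescaling of those measures helps. Part (b) also explains the exponent in \eqref{e:H}: among the scales that work, $H$ is the least concave.

Appendix~\ref{app} proves the theorem, but the ``if'' statements can be settled here. Write $\beta(\omega)\equiv(\beta_1(\omega),\dots,\beta_n(\omega))$, let $g(y)\equiv\prod_i y_i^{1/n}$, and let $M(\beta)\equiv\sum_\omega g(\beta(\omega))$, so that $H=1-M^n$. By Bayes' rule and H\"older's inequality,
\begin{equation}\label{e:holder}
M(\beta)=\sum_s M(\beta^s)\prod_{j}\Prob_j(s)^{1/n}
\le\Big(\sum_s \Prob_i(s)M(\beta^s)^n\Big)^{1/n}.
\end{equation}
Hence $\E_i[H(\beta^s)]\le H(\beta)$. In particular, some signal weakly lowers $H$, and with it every increasing function of $H$. If $\phi$ is also concave, Jensen's inequality gives $\E_i[\phi(H(\beta^s))]\le\phi(H(\beta))$. This yields \eqref{e:reduces}, because conditional on $\tilde s$ the signal $s$ is another experiment, and observing both signals leads to $\beta^s$.

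The converse rests on three ideas.
\begin{enumerate}[label=\roman*.,itemsep=3pt]
\item (\emph{Flatness}) Suppose everyone agrees on the probabilities of the signals. Then the prior profile is an average of the posterior profiles, so by quasiconvexity disagreement cannot surely fall. By assumption it cannot surely rise. Contours of $D$ are therefore flat in these directions. With $n+2$ states, the flat pieces fit together into a formula $\sum_\omega F(\beta(\omega))=0$ for each contour.
\item (\emph{Scaling}) A signal whose probability is disputed multiplies each ratio $\beta_j(\omega)/\beta_i(\omega)$ by a factor that is common to all states. To avoid sure polarization, the shape of $F$ must be invariant to these factors. Only powers and their logarithmic limits qualify.
\item (\emph{Symmetry}) Anonymity makes the powers equal.
\end{enumerate}

Stopping after the second step shows what happens without anonymity. Let $\KL$ denote the Kullback--Leibler divergence.

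\begin{proposition}\label{prop:renyi}
Let $L\ge n+2$, and let $D$ be a neutral disagreement measure that is immune to sure polarization. For each $d\in(0,\sup D)$, the set $\{D\le d\}$ has one of the forms
\[
\Big\{\beta:\ \eta\sum_\omega\prod_i\beta_i(\omega)^{\kappa_i}\le\rho\Big\}
\qquad\text{or}\qquad
\Big\{\beta:\ \sum_{i\ne j}\eta_i\,\KL(\beta_j\|\beta_i)\le\rho\Big\},
\]
where $\sum_i\kappa_i=1$, and the constants and the index $j$ may depend on $d$.
\end{proposition}

For two individuals, each lower contour set is thus defined by a R\'enyi divergence.

Neutrality is a more serious restriction in economics, since it excludes measures that depend on what is at stake in each state. Yet dropping it gains little. Call $D$ \emph{nonsatiated} if, for every pair of states, $D$ has no maximum on the profiles supported within that pair. Norms, Wasserstein distances, and the gap between means (when states have distinct values) are all nonsatiated.

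\begin{proposition}\label{prop:weights}
Let $L\ge2n+3$, and let $D$ be an anonymous and nonsatiated disagreement measure. It is immune to sure polarization if and only if for each $d\in(0,\sup D)$ there are weights $w_\omega\ge1$ such that
\[
D(\beta)\le d\iff \sum_\omega w_\omega\prod_i\beta_i(\omega)^{1/n}\ge1.
\]
\end{proposition}

With two individuals, this rules out every such measure that depends only on $\beta_1-\beta_2$.\footnote{Such a measure is unchanged when the same vector is added to both beliefs. At a full-support profile, the weighted sum is strictly concave in that direction if the vector is nonzero at a state on which the beliefs differ.} The ordering assumptions in KLS therefore cannot be avoided by replacing the mean with a richer list of expectations and comparing the differences.

The quantity $M$ is Matusita's (1967) affinity. For $n=2$, inequality \eqref{e:holder} is the classical case of Rouchon's (2011) theorem that the fidelity between quantum filters is a submartingale. Zanardo (2017) axiomatizes measures of disagreement and obtains an expected decline for a family containing the Kullback--Leibler divergence. Mu, Pomatto, Strack, and Tamuz (2021) derive mixtures of R\'enyi divergences from additivity across independent issues and monotonicity under garbling; see Balsubramani (2026) for several distributions. Those axioms link different state spaces. Theorem~\ref{thm:main} works on a single state space and uses neither of them. The flatness step adapts the separation argument behind betweenness preferences (Dekel, 1986).

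Sure polarization in total variation is what Stewart and Nielsen (2022) call distention. It is related to dilation, in which every signal widens the range of probabilities that a set of priors gives to an event. Seidenfeld and Wasserman (1993) ask which \emph{sets of priors} are immune to dilation. We allow all priors and ask which \emph{measures} are immune.

The remaining sections concern two individuals, Anne ($A$) and Bob ($B$).

\section{Speculative Betting}\label{sec:betting}

\paragraph{Model.}
Bob accepts any bet on which he does not expect to lose. Anne has a \emph{utility} $u:\Reals\to[-\infty,\infty)$ that is concave and increasing, with $u(0)$ finite. A bet pays her $X_\omega$ in state $\omega$. Her \emph{betting value} is
\[
G_u(\beta)\equiv\sup\Big\{\sum_\omega\beta_A(\omega)u(X_\omega):\ \sum_\omega\beta_B(\omega)X_\omega\le0\Big\},
\]
where sums run over the support and the value may be $+\infty$. The utility $\log(1+x)$ gives $\KL(\beta_A\|\beta_B)$. By the Cauchy--Schwarz inequality, the utility $1-1/(1+x)$ on $x>-1$ gives $H$. Such betting interpretations of divergences go back to Kelly (1956); see Soklakov (2020) and Ducuara, Haapasalo, and Takakura (2026) for R\'enyi divergences.

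An observer typically sees forecasts of some outcome rather than beliefs about the whole state. So let $\theta$ be an outcome in a finite set $\Theta$, and suppose Anne and Bob agree on a joint likelihood $p(s,\theta|\omega)$. After signal $s$, their forecasts of $\theta$ form a profile $\gamma^s$ on $\Theta$. A finitely supported distribution $\tau$ over profiles on $\Theta$ is \emph{attainable from} $\beta$ if it is Anne's distribution of $\gamma^s$ under some such likelihood. The case $\theta=\omega$ is ordinary updating. The case of a constant signal is a \emph{garbling} of $\beta$.

\paragraph{Attainable forecasts.}
For one individual, the martingale property exhausts the implications of Bayes' rule (Kamenica and Gentzkow, 2011). Betting values play that role for the disagreement between two.

\begin{proposition}\label{prop:attain}
The distribution $\tau$ is attainable from $\beta$ if and only if $\int G_u\,\mathrm d\tau\le G_u(\beta)$ for every utility $u$.
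\end{proposition}

\begin{proof}
Suppose $\tau$ is attainable. For each $s$, take a bet $X_{s\theta}$ that Bob accepts after $s$. Then he accepts $X_\omega\equiv\sum_{s,\theta}p(s,\theta|\omega)X_{s\theta}$ ex ante, and by concavity Anne weakly prefers it. This proves the inequality.

Conversely, let $\tau$ put probability $\tau_s>0$ on $\gamma^s$. As the likelihood varies, Anne's and Bob's joint distributions of $(s,\theta)$ range over a compact convex set of pairs. If $\tau$ is unattainable, this set misses the affine space of pairs $(\tau_s\gamma_A^s(\theta),\,y_s\gamma_B^s(\theta))$ with $y_s\in\Reals$. Strictly separate the two by a linear functional with coefficients $(a_{s\theta},-X_{s\theta})$. The functional is constant on the affine space, so $\sum_\theta\gamma_B^s(\theta)X_{s\theta}=0$ for each $s$. On the support of $\beta$, put $\ell_\omega\equiv\beta_B(\omega)/\beta_A(\omega)$ and $f_\omega\equiv\max_{s,\theta}(a_{s\theta}-\ell_\omega X_{s\theta})$. Separation says that
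\[
\sum_{s,\theta}\tau_s\gamma_A^s(\theta)a_{s\theta}>\sum_\omega\beta_A(\omega)f_\omega.
\]
Consider the utility
\begin{equation}\label{e:u}
u(x)\equiv\min_\omega\,(f_\omega+\ell_\omega x).
\end{equation}
Since $u(X_{s\theta})\ge a_{s\theta}$, the left side is at most $\int G_u\,\mathrm d\tau$. Since $u(x)\le f_\omega+\ell_\omega x$, the right side is at least $G_u(\beta)$.
\end{proof}

\paragraph{Measures that Anne expects to fall.}
The same utilities describe what is possible without symmetry, quasiconvexity, or continuity. Let $D$ now be any real-valued function of profiles on arbitrary finite sets. Call it \emph{monotone} if garbling a profile never raises it.

\begin{proposition}\label{prop:envelope}
$D$ is monotone and satisfies $\E_A[D(\beta^s)]\le D(\beta)$ for all profiles and experiments if and only if $D=\inf_{u\in\mathcal U}G_u$ for some set $\mathcal U$ of utilities.
\end{proposition}

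The proof is in Appendix~\ref{app}. So any monotone measure that Anne expects to fall is the value of betting against Bob, for the least favorable utility in some set.

The easy direction of Proposition~\ref{prop:attain} is Hirshleifer's (1971) point that public information destroys opportunities for trade; see also Schlee (2001). The converse follows the separation method of Blackwell's theorem, with the difference that Bob's probabilities for the signals are not specified. Arieli, Babichenko, Sandomirskiy, and Tamuz (2021) use trades to characterize joint posteriors under a common prior and private signals. Here the signals are public and the priors differ.

\section{Polarization}\label{sec:polar}

\paragraph{Model.}
Anne and Bob observe a sequence of public signals, whose joint likelihood they agree on. Let $\TV(\beta)\equiv\max_{E\subseteq\Omega}[\beta_A(E)-\beta_B(E)]$. This is the distance used in the theory of merging, and the introduction showed that it can rise for sure.

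\paragraph{Sharp bounds.}
Betting values limit how much it can rise.

\begin{proposition}\label{prop:polar}
Let $\TV(\beta)=\epsilon\in(0,1)$. For either individual $i$:
\begin{enumerate}[label=(\alph*)]
\item every experiment satisfies $\E_i[\TV(\beta^s)]\le2\epsilon-\epsilon^2$;
\item for $\delta\in(0,1)$, the probability under $i$'s belief that the distance ever reaches $\delta$ is at most $\min\{1,\epsilon(2-\delta)/\delta\}$.
\end{enumerate}
Neither bound can be improved, even with three states.
\end{proposition}

\begin{proof}
Take $i=A$. For $k\in(0,1)$, let $u(x)=\min\{x,1-k\}$ if $x\ge-k$, and $u(x)=-\infty$ otherwise. Anne then only uses bets in $[-k,1-k]$, so $G_u(\beta)\le\epsilon$. At a posterior with distance $t$, take an event $E$ that attains it, and let $q\le1-t$ be Bob's probability of $E$. The bet $b(\one_E-q)$ with $b=\min\{1-k,\,k/(1-t)\}$ is fair to Bob, lies in $[-k,1-k]$, and is worth $bt$ to Anne. By Proposition~\ref{prop:attain}, with $t=\TV(\beta^s)$,
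\[
\E_A\Big[\min\Big\{(1-k)t,\ \frac{kt}{1-t}\Big\}\Big]\le\epsilon.
\]
For (a), put $k=(1-\epsilon)/2$. Both terms in the minimum are at least $(t-\epsilon^2)/(2(1-\epsilon))$: the first because $t\le1$, and the second because $(t-\epsilon)^2\ge0$. For (b), put $k=(1-\delta)/(2-\delta)$. The minimum is at least $\delta/(2-\delta)$ when $t\ge\delta$. Apply this to the experiment that stops when the distance first reaches $\delta$ or at a fixed horizon, and let the horizon grow.

For sharpness, let $\beta_A=(\epsilon+\eta,\,1-\epsilon-2\eta,\,\eta)$, let $\beta_B$ be its reverse, and send $\eta\to0$. For (a), use two signals, the first having likelihoods $(1,0,\sqrt\eta)$. In the limit, Anne expects distance $1$ with probability $\epsilon$ and distance $\epsilon$ otherwise. For (b), fix $0<m<\min\{\epsilon(1-\delta)/\delta,\,(1-\epsilon)/2\}$. One signal pools the first state with mass $m$ of the second, another pools the third state with mass $m$ of the second, and a third signal takes the rest. The first two give limiting distance $\epsilon/(\epsilon+m)>\delta$ and have limiting total probability $\epsilon+2m$. Let $m$ approach its upper bound.
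\end{proof}

\paragraph{Implications.}
Sure polarization can take the distance to nearly $2\epsilon/(1+\epsilon)$, but not beyond. Two people whose beliefs about the full state are close cannot regard a large split as likely. If they do expect one, they must already disagree substantially about something, perhaps about how the evidence is generated. By comparison, \eqref{e:holder} makes $H$ a supermartingale under every individual's belief.

The weaker bound $2\epsilon$ in part (a) is a familiar consequence of the triangle inequality. Baliga, Hanany, and Klibanoff (2013), Nielsen and Stewart (2021), and Danenberg (2025) study which forms of polarization a public signal can produce. Proposition~\ref{prop:polar} concerns its size and probability.

\section{Conclusion}

Whether information should be expected to reduce disagreement depends on how disagreement is measured. KLS fix the measure, the gap between means, and restrict the environment. We leave the environment unrestricted and find that, among symmetric quasiconvex measures, the choice is essentially forced. Neither result contains the other: when payoffs depend on posterior means, as in their testing and signaling games, their theorem remains the relevant one.

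We have not determined the least number of states for which Proposition~\ref{prop:weights} holds. It would also be useful to know which measures survive under restrictions on experiments that are weaker than monotone likelihood ratios.

\appendix
\section{Proofs}\label{app}

\subsection{Preliminaries}

In this subsection, $L\ge n+2$, $D$ is a disagreement measure that is immune to sure polarization, and $d\in(0,\sup D)$ is fixed. Let $R\equiv(0,\infty)^n$ and $\one\equiv(1,\dots,1)$. Products and reciprocals of vectors are coordinatewise, and a dot denotes the inner product. Define $\pi(y)\equiv(y_1-y_n,\dots,y_{n-1}-y_n)$.

An \emph{array} is a nonzero family $x=(x_\omega)_{\omega\in\Omega}$ with $x_\omega\in R\cup\{0\}$. Profiles are the arrays that sum to $\one$. Extend $D$ to arrays by normalizing each individual's coordinates to sum to one. Thus $D$ is unchanged if every $x_\omega$ is multiplied by the same $c\in R$. An array is \emph{balanced} if $\sum_\omega\pi(x_\omega)=0$, that is, if it is a positive multiple of a profile.

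A \emph{configuration} $r$ assigns vectors $r_\omega\in R$ to some subset of the states. Given nonzero weights $\lambda\ge0$ on those states, $\lambda r$ denotes the array with entries $\lambda_\omega r_\omega$ there and zero elsewhere. The function $D(\lambda r)$ is jointly continuous in $(\lambda,r)$. We use two convexity facts.
\begin{enumerate}[label=(C\arabic*)]
\item The balanced arrays with $D\le d$ form a convex cone.
\item For each configuration $r$, the weights with $D(\lambda r)>d$ form a convex cone.
\end{enumerate}
Fact (C1) is quasiconvexity. For (C2), the arrays $\lambda r$ and $\lambda'r$ are, after normalization, the posteriors of $(\lambda+\lambda')r$ under the binary experiment whose first signal has likelihood $\lambda_\omega/(\lambda_\omega+\lambda'_\omega)$. If both have $D>d$, then by immunity so does the prior.

A \emph{score} for $r$ is a vector $f=(f_\omega)$ such that, whenever $\lambda r$ is balanced,
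\[
D(\lambda r)>d\iff\lambda\cdot f>0.
\]
A score restricts to a score on any subconfiguration. If $f$ is a score, so is $af_\omega+p\cdot\pi(r_\omega)$ for any $a>0$ and $p\in\Reals^{n-1}$; we call these scores \emph{equivalent}. Functions $F$ and $aF+p\cdot\pi$ on $R$ are likewise called equivalent.

A \emph{frame} is a configuration on $n+1$ states whose vectors span $\Reals^n$, and which has strictly positive weights $\lambda^+,\lambda^-$ such that $\lambda^\pm r$ are balanced and $D(\lambda^+r)>d>D(\lambda^-r)$. The frames on given states form an open set, because spanning lets us adjust $\lambda^\pm$ continuously to preserve balance.

\begin{lemma}\label{lem:score}
A configuration that contains a frame has a score, unique up to equivalence. The score takes both signs on strictly positive balanced weights. On the frame:
\begin{enumerate}[label=(\roman*)]
\item the $n+1$ vectors $v_\omega\equiv(\pi(r_\omega),f_\omega)$ positively span $\Reals^n$, and so any $n$ of them are linearly independent;
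\item there is no $q\in\Reals^n$ with $f_\omega=q\cdot r_\omega$ for all $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the linear space of signed weights with $\sum\lambda_\omega\pi(r_\omega)=0$, and let $W_+$ be its nonzero nonnegative elements. The frame's vectors $\pi(r_\omega)$ span $\Reals^{n-1}$ and have a strictly positive null combination, so they positively span it. Hence $W_+$ contains a strictly positive vector and has nonempty interior in $W$.

By (C1) and (C2), $W_+$ is partitioned into the convex cones $\{D>d\}$ and $\{D\le d\}$. By continuity at $\lambda^\pm$, each has nonempty interior. So a nonzero linear functional $f$ on $W$ is nonnegative on the first cone, is nonpositive on the second, and takes both signs on the interior of $W_+$. The first cone is relatively open in $W_+$, so adding a small multiple of a point with $f<0$ does not leave it. Thus $f>0$ on that cone, and any linear extension of $f$ is a score.

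Any other score has the same positivity set in $W_+$, and so is a positive multiple of $f$ on $W$. The functionals that vanish on $W$ are those with coefficients $p\cdot\pi(r_\omega)$. This gives uniqueness.

Now apply these conclusions to the frame alone. The cone generated by the $v_\omega$ contains both directions of the last axis and projects onto $\Reals^{n-1}$, which proves (i). If $f_\omega=q\cdot r_\omega$, then $\lambda\cdot f$ would have the sign of $q\cdot\one$ throughout $W_+$. This proves (ii).
\end{proof}

Fix a frame $T$ on a set $J$ of states, together with a score $f$. By Lemma~\ref{lem:score}, $f$ extends to a score on any configuration containing $T$, and part (i) makes the extension unique. For $k\notin J$ and $y\in R$, let $F_k(y)$ be the extension's value at $k$ when $y$ is placed at state $k$. By restriction, the extension to \emph{any} configuration $r$ containing $T$ has value $F_k(r_k)$ at each $k\notin J$. Changing $f$ changes all the $F_k$ by a common equivalence.

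Each $F_k$ is homogeneous of degree one, as rescaling a vector amounts to rescaling its weight. It is also subadditive. Indeed, given $y$, Lemma~\ref{lem:score}(i) provides weights on $T$ which, together with $y$ at state $k$, form a balanced array of score zero. Do the same for $y'$ and add the two arrays. By (C1), the sum has nonpositive score, so $F_k(y+y')\le F_k(y)+F_k(y')$. Thus $F_k$ is convex and continuous on $R$.

The next lemma says that if parallel sections of a convex set are half-spaces, their boundaries are parallel.

\begin{lemma}\label{lem:parallel}
Let $Q$ be an open convex subset of a finite-dimensional space $X$, let $C\subseteq Q$ be convex, let $m:X\to\Reals^n$ be linear and onto, and let $N\subseteq\Reals^n$ be open and connected. Suppose that for each $\mu\in N$ there is a nonconstant affine function $l_\mu$ on $m^{-1}(\mu)$ that vanishes somewhere in $Q$. Suppose also that points of $Q\cap m^{-1}(\mu)$ are in $C$ when $l_\mu>0$ and are not in $C$ when $l_\mu<0$. Then the linear parts of the $l_\mu$, as functionals on $\ker m$, are positive multiples of one another.
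\end{lemma}

\begin{proof}
It suffices to argue near one $\mu_0\in N$. Choose affine coordinates $(\mu,v,w)$ on $X$ such that $l_{\mu_0}=w$ and $(\mu_0,0,\pm\delta)\in Q$ for some $\delta>0$.

The point $(\mu_0,0,\delta)$ is interior to $C$. Otherwise $C$ has a supporting hyperplane there. As the point is interior to its section, that hyperplane constrains only $\mu$, whereas $C$ meets every nearby section. The point $(\mu_0,0,-\delta)$ is outside the closure of $C$. Otherwise the open segment joining the two points would lie in $C$, although it includes points with $w<0$.

So on a small product of balls around $(\mu_0,0)$, the function
\[
h(\mu,v)\equiv\inf\{w\in[-\delta,\delta]:(\mu,v,w)\in C\}
\]
takes values in $(-\delta,\delta)$ and is convex. By hypothesis, $h(\mu,\cdot)$ is affine and $l_\mu$ is a positive multiple of $w-h(\mu,v)$.

An affine minorant of $h$ that touches it at $(\mu,v)$ touches it at every $(\mu,v')$, because the gap is affine in $v'$, nonnegative, and zero at an interior point. So $h$ has the same subgradients at these points, and hence the same directional derivatives. The continuous function $h(\cdot,v)-h(\cdot,v')$ therefore has all directional derivatives zero, and is constant. Thus the slope of $h(\mu,\cdot)$ does not depend on $\mu$.
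\end{proof}

\begin{lemma}\label{lem:form}
Let $T$ be a frame on $J$, with functions $(F_k)_{k\notin J}$.
\begin{enumerate}[label=(\roman*)]
\item Every frame on $J$ close enough to $T$ yields the same functions, up to a common equivalence.
\item For each $c\in R$ there are $a_c>0$ and $b_c\in\Reals^n$ such that
\begin{equation}\label{e:scale}
F_k(cy)=a_cF_k(y)+b_c\cdot y\qquad\text{for all }k\notin J,\ y\in R.
\end{equation}
\item Suppose some $F_k$ is not linear. Then $a_c=\prod_ic_i^{\kappa_i}$ with $\sum_i\kappa_i=1$. If $\kappa$ is not a coordinate vector $e_j$, there are $q\in\Reals^n$ and constants $\eta_k$ such that
\[
F_k(y)=\eta_k\prod_iy_i^{\kappa_i}+q\cdot y\qquad\text{for all }k\notin J.
\]
If $\kappa=e_j$, each $F_k$ is a linear function plus a linear combination of the functions $y_j\log(y_j/y_i)$. In either case the $F_k$ are real-analytic.
\end{enumerate}
\end{lemma}

\begin{proof}
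Take a product of open balls around $T$ that consists of frames. Place arbitrary vectors $r_k\in R$ at all states $k\notin J$.

(i) It suffices to move one frame vector at a time, say $r_j=\mu$ within its ball. Let $f^\mu$ be the score of the full configuration that extends a chosen score on the frame. Apply Lemma~\ref{lem:parallel} with
\[
X=\Big\{(\mu,\lambda)\in\Reals^n\times\Reals^{\Omega\setminus\{j\}}:\ \pi(\mu)+\sum_{\omega\ne j}\lambda_\omega\pi(r_\omega)=0\Big\},\qquad m(\mu,\lambda)=\mu.
\]
Let $Q$ be the strictly positive points of $X$, and let $C$ be those for which the array $(\mu,\lambda r)$ has $D\le d$. This set is convex by (C1). Put $l_\mu=-f_j^\mu-\sum_{\omega\ne j}\lambda_\omega f^\mu_\omega$. By Lemma~\ref{lem:score}, $m$ is onto, and $l_\mu$ takes both signs on $Q\cap m^{-1}(\mu)$.

We conclude that for any $\mu,\mu'$ in the ball there are $a>0$ and $p$ with $f^{\mu'}_\omega=af^\mu_\omega+p\cdot\pi(r_\omega)$ for all $\omega\ne j$. By Lemma~\ref{lem:score}(i), the $n$ equations for $\omega\in J\setminus\{j\}$ determine $(a,p)$. These constants therefore do not depend on the vectors $r_k$, which proves (i).

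(ii) First let $c$ be near $\one$. By (i), the configuration $cr$ has a score $f^c$ with $f^c_k=F_k(cr_k)$ for $k\notin J$, whose values on $J$ do not depend on those $r_k$. Apply Lemma~\ref{lem:parallel} with $X=\Reals^\Omega$, $Q$ the strictly positive weights, $m(\lambda)=\sum\lambda_\omega r_\omega$, and $C=\{\lambda\in Q:D(\lambda r)>d\}$. This set is convex by (C2). If $m(\lambda)=1/c$, then $\lambda(cr)$ is balanced and has the same value of $D$ as $\lambda r$. So we may take $l_{1/c}(\lambda)=\lambda\cdot f^c$, which has both signs on that section of $Q$.

It follows that $f^c_\omega=a_cf^{\one}_\omega+b_c\cdot r_\omega$ for all $\omega$, with $a_c>0$. The equations on $J$ determine $(a_c,b_c)$, because the frame spans $\Reals^n$ and Lemma~\ref{lem:score}(ii) holds. This gives \eqref{e:scale} for $c$ near $\one$. The set of $c$ for which an identity of the form \eqref{e:scale} holds is closed under multiplication, so it is all of $R$.

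(iii) A nonlinear $F_k$ determines $a_c$ uniquely through \eqref{e:scale}. So $a_{cc'}=a_ca_{c'}$. Evaluating \eqref{e:scale} at $n+1$ points where the vectors $(y,F_k(y))$ are independent shows that $a_c$ is continuous. Hence $a_c=\prod c_i^{\kappa_i}$, and homogeneity gives $\sum\kappa_i=1$.

Choose $c$ such that $a_c\ne c_i$ for every $i$ with $\kappa\ne e_i$. For those $i$, put $q_i=b_{c,i}/(c_i-a_c)$; if $\kappa=e_j$, put $q_j=0$. For any $k$, the function $\hat F(y)\equiv F_k(y)-q\cdot y$ satisfies $\hat F(cy)=a_c\hat F(y)$, with an extra term $b_{c,j}y_j$ on the right if $\kappa=e_j$. In both cases, for any $c'\in R$, the linear function $l(y)\equiv\hat F(c'y)-a_{c'}\hat F(y)$ satisfies $l(cy)=a_cl(y)$.

If $\kappa$ is not a coordinate vector, this forces $l=0$, and so $\hat F(c')=a_{c'}\hat F(\one)$. If $\kappa=e_j$, it forces $l$ to be a multiple of $y_j$. Then replacing $y$ by $c'y$ changes $\hat F(y)/y_j$ by an amount that does not depend on $y$. By continuity, $\hat F(y)/y_j$ is affine in $(\log y_1,\dots,\log y_n)$. Its coefficients sum to zero by homogeneity.
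\end{proof}

\begin{lemma}\label{lem:global}
If $D$ is neutral, there is a convex nonlinear $F$ of a form listed in Lemma~\ref{lem:form}(iii) such that, with $F(0)\equiv0$,
\[
D(\beta)\le d\iff\Phi_F(\beta)\equiv\sum_\omega F(\beta(\omega))\le0\qquad\text{for all }\beta\in\mathcal B.
\]
If $D$ is also anonymous, then $\kappa=(1/n,\dots,1/n)$.
\end{lemma}

\begin{proof}
By neutrality, a configuration is just a list of at most $L$ vectors, and a frame's functions $F_k$ are all the same function $F$. Moreover, $F(r_j)=f_j$ for each frame vector. To see this, put a second copy of $r_j$ at an extra state and then delete the first copy. The result is a score for the same frame that agrees with $f$ at $n$ vectors, and so equals $f$ by Lemma~\ref{lem:score}. Thus the values of $F$ form a score for every configuration containing the frame. By Lemma~\ref{lem:score}(ii), $F$ is not linear.

Call a profile \emph{basic} if it has exactly $n$ nonzero vectors and they are linearly independent. If $P$ is basic and $D(P)>d$, then $(P,\one)$ is a frame: a small weight on $\one$ leaves $D>d$, and a large weight takes $D$ close to zero. Let $F^P$ be its function.

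Call a finite list $r$ of at least $n$ vectors in $R$ \emph{generic} if $\one$ is not in the span of any $n-1$ of them. For such a list, consider the polytope
\[
S(r)\equiv\Big\{\lambda\ge0:\ \sum_\omega\lambda_\omega r_\omega=\one\Big\}.
\]
Its vertices give basic profiles, and each edge uses $n+1$ vectors. Generic full-support profiles are dense, so by continuity one of them has $D>d$. By (C1), so does a vertex of its polytope. Fix such a basic profile $P_0$.

\emph{Step 1: exchanging one vector.} Let $P$ be basic with $D(P)>d$, and write $F=F^P$. Let $P'$ be a basic profile obtained by replacing one vector $y$ of $P$ with $y'$ and rescaling the others. Suppose $\Phi_F(P')>0$. We claim that $D(P')>d$ and that $F^{P'}$ is equivalent to $F$.

The function $F$ scores the list $(P,\one,y')$ of $n+2$ vectors, so $D(P')>d$. By Lemma~\ref{lem:form}(i), it still scores that list when $y$ is replaced by any nearby $\tilde y$. Up to rescaling, the new list is $(P',\one,\tilde y)$. So $F^{P'}$, normalized to agree with $F$ on $(P',\one)$, agrees with $F$ at all such $\tilde y$. Both functions are analytic, so they agree on $R$.

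\emph{Step 2: one function for all basic profiles.} The conclusion of Step 1 holds for any basic $P'$ with $\Phi_F(P')>0$ for which the combined list $(P,P')$ is generic. Indeed, $P$ and $P'$ are vertices of that list's polytope, on which $\Phi_F$ is linear. The vertices with $\Phi_F>0$ are connected by edges, because each has an increasing path to the maximizing face and the graph of that face is connected. Apply Step 1 along such a path. Each application uses only $n+2$ states.

Now let $P_1$ be any basic profile with $D(P_1)>d$. Choose a basic $P'$ that is generic when combined with either $P_0$ or $P_1$. Choose it so close to $(e_1,\dots,e_n)$ that the cone it generates contains all vectors of $P_0$ and $P_1$. For $t=0,1$, write the vectors of $P_t$ as nonnegative combinations of those of $P'$. The total coefficient on each vector of $P'$ is one, as both profiles sum to $\one$. By subadditivity and homogeneity,
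\[
\Phi_{F^{P_t}}(P')\ge\Phi_{F^{P_t}}(P_t)>0.
\]
So $F^{P_0}$ and $F^{P_1}$ are both equivalent to $F^{P'}$.

From now on, let $F=F^{P_0}$. We have shown that every basic $P$ with $D(P)>d$ has $F^P$ equivalent to $F$, and hence $\Phi_F(P)>0$. Conversely, $\Phi_F(P)>0$ implies $D(P)>d$ if $P$ is basic and $(P_0,P)$ is generic.

\emph{Step 3: all profiles.} Let $\beta$ have full support, with $(P_0,\beta)$ generic. Such profiles are dense. By Step 2, the equivalence
\begin{equation}\label{e:equiv}
D>d\iff\Phi_F>0
\end{equation}
holds at the vertices of $S(\beta)$. It holds along any edge with an endpoint $P$ at which $D>d$, because $F$ scores $(P,\one)$ together with one more vector. Along the other edges, $D\le d$ by (C1) and $\Phi_F\le0$ by linearity.

The extreme points of $S(\beta)\cap\{\Phi_F=\Phi_F(\beta)\}$ lie on edges of $S(\beta)$, and $\beta$ is a convex combination of them. So \eqref{e:equiv} holds at $\beta$, by (C2) if $\Phi_F(\beta)>0$ and by (C1) otherwise.

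The sets $\{D\le d\}$ and $\{\Phi_F\le0\}$ thus agree on a dense set. Both are convex and are closed within each $\mathcal B_K$. The first contains a neighborhood of the profile $\bar\beta$ in which all beliefs are uniform, and so the second does too. If $\beta$ is in either set, then $(1-\epsilon)\beta+\epsilon\bar\beta$ is interior to that set, and hence belongs to the other. Letting $\epsilon\to0$ shows that the two sets are equal.

\emph{Step 4: anonymity.} Let $\sigma$ permute the coordinates of $\Reals^n$. If $D$ is anonymous, then $F\circ\sigma$ also scores every configuration. Uniqueness of scores on a frame with one added vector shows that $F\circ\sigma$ is equivalent to $F$. As $F$ is nonlinear, \eqref{e:scale} then gives $a_{\sigma c}=a_c$ for all $c$ and $\sigma$. So the $\kappa_i$ are equal.
\end{proof}

\subsection{Proofs of the results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
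The ``if'' statements were proved in Section~\ref{sec:main}.

\emph{Part (a).} By Lemma~\ref{lem:global}, for each $d\in(0,\sup D)$ we have $\{D\le d\}=\{\eta M+q\cdot\one\le0\}$. Here $\eta<0$, because $F$ is convex and nonlinear. So each such set is a lower contour set of $H$. If $H(\beta)\le H(\beta')$ and $D(\beta)>D(\beta')$, any $d$ strictly between the two values of $D$ would contradict this. Hence $D$ is an increasing function of $H$.

\emph{Part (b).} By (a), $D=\phi(H)$ with $\phi$ increasing on $[0,1)$. Take $h_1,h_2\in[0,1)$ and positive $t_1,t_2$ that sum to one, and put $\bar h=t_1h_1+t_2h_2$. Since $L\ge4$, there are profiles $\beta^1,\beta^2$ on disjoint pairs of states with $H(\beta^s)=h_s$. Define
\[
\Prob_1(s)=t_s,\qquad \Prob_j(s)=t_s\frac{1-h_s}{1-\bar h}\quad(j\ne1),\qquad \beta_i=\sum_s\Prob_i(s)\beta^s_i.
\]
The experiment that reveals the pair has posteriors $\beta^1$ and $\beta^2$. The equality in \eqref{e:holder} gives $H(\beta)=\bar h$. Individual 1's inequality \eqref{e:reduces} then reads $t_1\phi(h_1)+t_2\phi(h_2)\le\phi(\bar h)$.

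\emph{Few states.} Let $2\le L\le n+1$. Let $O$ be the set of full-support profiles for which the $L$ vectors $(\beta(\omega),g(\beta(\omega)))\in\Reals^{n+1}$ are linearly independent. It is open and invariant under permutations, and $M<1$ on it. It is nonempty, because $g$ is not linear and normalizing an array preserves this independence.

Take a smooth nonzero function $\psi\ge0$ with compact support in $O$, invariant under permutations of individuals and of states. For small $\epsilon>0$, put
\[
\tilde M\equiv M+\epsilon\psi,\qquad D\equiv1-\tilde M^{2n}.
\]
Then $D$ is continuous, nonnegative, anonymous, neutral, and zero at consensus. Every value of $M$ is attained at profiles with $\beta_1(\omega)$ arbitrarily small for some $\omega$, where $\psi=0$. So $D$ is not a function of $H$.

For quasiconvexity, note that $e^{-M}$ is convex. The Hessian of $g$ vanishes only in radial directions. So the second derivative of $e^{-M}$ vanishes only in directions $\dot\beta(\omega)=\xi_\omega\beta(\omega)$ with $\sum\xi_\omega\beta(\omega)=0$ and $\sum\xi_\omega g(\beta(\omega))=0$. On $O$, this forces $\xi=0$. The Hessian is thus positive definite on the compact support of $\psi$. Hence $e^{-\tilde M}$ is convex for small $\epsilon$, and $D$ is quasiconvex.

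It remains to show that information reduces $D$. Fix $i$ and a full-support profile $\beta$. When $i$'s posterior is $\mu$, individual $j$'s is proportional to $\mu\beta_j/\beta_i$. At that profile, $M^n$ equals $w\equiv z^n/\prod_{j\ne i}p_j$, where
\[
z=\sum_\omega\mu(\omega)\frac{g(\beta(\omega))}{\beta_i(\omega)},\qquad
p_j=\sum_\omega\mu(\omega)\frac{\beta_j(\omega)}{\beta_i(\omega)}.
\]
Along a line in $\mu$, put $\zeta=\dot z/z$, $\zeta_j=\dot p_j/p_j$ for $j\ne i$, and $\zeta_i=\dot w/w$. Then $\sum_j\zeta_j=n\zeta$, and the second derivative of $w^2$ is
\[
2w^2\Big(\zeta_i^2+\sum_{j=1}^n(\zeta_j-\zeta)^2\Big)\ge0.
\]
It vanishes only if $\dot z=0$ and every $\dot p_j=0$. On $O$, this forces $\dot\mu=0$. The Hessian in $\mu$ depends only on the profile at which it is evaluated, and does so continuously. By compactness, a single small $\epsilon$ therefore makes $\tilde M^{2n}$ convex in $\mu$ for all $i$ and $\beta$.

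If $\beta$ lacks full support, then $\psi=0$ at all its posteriors, and the same calculation gives convexity. As $i$'s posterior is a martingale, Jensen's inequality yields \eqref{e:reduces}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:renyi}]
Sum the function $F$ of Lemma~\ref{lem:global} over states. Its linear part contributes a constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Write $M_w(\beta)\equiv\sum_\omega w_\omega g(\beta(\omega))$. The equality in \eqref{e:holder} holds with $M_w$ in place of $M$, and $\sum_s\prod_j\Prob_j(s)^{1/n}\le1$. So if $M_w(\beta^s)<1$ for all $s$, then $M_w(\beta)<1$. Sure polarization would contradict this at any $d$ strictly between $D(\beta)$ and $\min_sD(\beta^s)$. This proves sufficiency.

For necessity, let $d^*$ be the minimum, over pairs of states, of the supremum of $D$ on profiles supported within the pair. Nonsatiation gives $d^*>0$. Fix $d\in(0,d^*)$. Any $n+1$ states carry a frame: perturb a two-state profile with $D>d$ into one with $n$ independent vectors, and add $\one$.

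Take a frame on $J$. Its functions $F_k$ score every configuration on $\Omega\setminus J$. They cannot all be linear. If $F_k(y)=q_k\cdot y$ for all $k$, then \eqref{e:scale} gives $c(q_k-q_{k'})=a_c(q_k-q_{k'})$ for all $c$. All these differences are then multiples of a single $e_j$. On $\Omega\setminus J$, whether $D\le d$ would depend only on $\beta_j$. Comparing with consensus would give $D\le d$ throughout, contrary to $d<d^*$.

So some $F_k$ is nonlinear. Since $L\ge2n+3$, there is a second frame outside $J\cup\{k\}$. By anonymity, the functions $F_l\circ\sigma$ also score every configuration on $\Omega\setminus J$. Uniqueness of scores on the second frame, with a vector added at $k$, shows that $F_k\circ\sigma$ is equivalent to $F_k$. As in Step 4 above, $\kappa=(1/n,\dots,1/n)$.

Thus $F_l(y)=\eta_lg(y)+q\cdot y$ for all $l\notin J$. Convexity gives $\eta_l\le0$. Also $q\cdot\one>0$, because some profile on $\Omega\setminus J$ has $D>d$. With $w_l=-\eta_l/(q\cdot\one)$, we obtain
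\begin{equation}\label{e:w}
D(\beta)\le d\iff M_w(\beta)\ge1
\end{equation}
for profiles on $\Omega\setminus J$. Consensus on state $l$ shows that $w_l\ge1$.

The weights do not depend on the frame. On a pair of states $\{l,l'\}$ outside $J$, let individual 1 give state $l$ probability $t$, and let the others give it probability close to one. In the limit, $M_w=w_lt^{1/n}$. So $D$ on that pair determines the threshold $t=w_l^{-n}$. The choice of $l'$ does not matter, because any three states lie outside some $J$.

Hence \eqref{e:w} holds, with one vector $w$, for all profiles supported on at most $n+1$ states. For an arbitrary $\beta$, consider the nonnegative weights $\lambda$ on its support for which $\lambda\beta$ is a profile with $M_w(\lambda\beta)=M_w(\beta)$. This polytope is defined by $n+1$ equations, so its vertices use at most $n+1$ states. Facts (C1) and (C2) extend \eqref{e:w} to $\beta$.

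Finally, we show that $d^*=\sup D$. Suppose $d^*$ is finite, and take a pair of states that attains the minimum defining it. By nonsatiation, every profile on that pair has $D<d^*$, and so satisfies $M_w\ge1$ at some level $d<d^*$. Such profiles have $M$ arbitrarily close to zero. So the weights are unbounded as $d$ ranges over $(0,d^*)$. Every full-support profile therefore satisfies $M_w\ge1$ at some $d<d^*$. By continuity, $\sup D\le d^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:envelope}]
Each $G_u$ has both properties by Proposition~\ref{prop:attain}, and both are preserved by taking infima.

For the converse, fix $\beta$ and let $\ell=\beta_B/\beta_A$ on its support. For a belief $\mu$ within that support, let $V(\mu)$ be the value of $D$ when Anne believes $\mu$ and Bob's belief is proportional to $\ell\mu$. Public signals preserve this relation between the beliefs (Alonso and C\^amara, 2016). Any splitting of Anne's belief is produced by some experiment, so $V$ is concave.

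Since $\beta_A$ is in the relative interior of its domain, there is $f$ with $V(\mu)\le\mu\cdot f$ for all $\mu$, with equality at $\beta_A$. Define $u$ by \eqref{e:u}. Then $G_u(\beta)\le\beta_A\cdot f=D(\beta)$.

It suffices to show that $D(\gamma)\le G_u(\gamma)$ for every profile $\gamma$ on any finite set $\Theta$. The value $G_u(\gamma)$ is that of the linear program
\[
\max_{t,X}\ \sum_\theta\gamma_A(\theta)t_\theta
\quad\text{subject to}\quad t_\theta\le f_\omega+\ell_\omega X_\theta\ \text{ for all }\theta,\omega,\qquad\sum_\theta\gamma_B(\theta)X_\theta\le0.
\]
If it is finite, duality gives $\nu(\theta,\omega)\ge0$ and $c\ge0$ such that
\[
\sum_\omega\nu(\theta,\omega)=\gamma_A(\theta),\qquad
\sum_\omega\nu(\theta,\omega)\ell_\omega=c\,\gamma_B(\theta),\qquad
G_u(\gamma)=\mu\cdot f,
\]
where $\mu$ is the marginal of $\nu$ on states. Summing the second equation gives $c=\mu\cdot\ell>0$. So $\gamma$ is the garbling of $(\mu,\ell\mu/c)$ by the kernel $\nu(\theta|\omega)$. By monotonicity, $D(\gamma)\le V(\mu)\le G_u(\gamma)$. Let $\mathcal U$ collect these utilities as $\beta$ varies.
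\end{proof}

\singlespacing
\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item Alonso, R., and O. C\^amara. 2016. ``Bayesian Persuasion with Heterogeneous Priors.'' \emph{Journal of Economic Theory} 165: 672--706.
\item Arieli, I., Y. Babichenko, F. Sandomirskiy, and O. Tamuz. 2021. ``Feasible Joint Posterior Beliefs.'' \emph{Journal of Political Economy} 129: 2546--2594.
\item Baliga, S., E. Hanany, and P. Klibanoff. 2013. ``Polarization and Ambiguity.'' \emph{American Economic Review} 103: 3071--3083.
\item Balsubramani, A. 2026. ``All You Need Is Log.'' arXiv:2606.27349.
\item Blackwell, D. 1953. ``Equivalent Comparisons of Experiments.'' \emph{Annals of Mathematical Statistics} 24: 265--272.
\item Blackwell, D., and L. Dubins. 1962. ``Merging of Opinions with Increasing Information.'' \emph{Annals of Mathematical Statistics} 33: 882--886.
\item Danenberg, T. 2025. ``Bayesian Polarization.'' arXiv:2509.02513.
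\item Dekel, E. 1986. ``An Axiomatic Characterization of Preferences under Uncertainty: Weakening the Independence Axiom.'' \emph{Journal of Economic Theory} 40: 304--318.
\item Ducuara, A. F., E. Haapasalo, and R. Takakura. 2026. ``Multivariate R\'enyi Divergences Characterise Betting Games with Multiple Lotteries.'' arXiv:2601.17850.
\item Hirshleifer, J. 1971. ``The Private and Social Value of Information and the Reward to Inventive Activity.'' \emph{American Economic Review} 61: 561--574.
\item Kamenica, E., and M. Gentzkow. 2011. ``Bayesian Persuasion.'' \emph{American Economic Review} 101: 2590--2615.
\item Kartik, N., F. X. Lee, and W. Suen. 2021. ``Information Validates the Prior: A Theorem on Bayesian Updating and Applications.'' \emph{American Economic Review: Insights} 3: 165--182. arXiv:2005.05714.
\item Kelly, J. L. 1956. ``A New Interpretation of Information Rate.'' \emph{Bell System Technical Journal} 35: 917--926.
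\item Matusita, K. 1967. ``On the Notion of Affinity of Several Distributions and Some of Its Applications.'' \emph{Annals of the Institute of Statistical Mathematics} 19: 181--192.
\item Mu, X., L. Pomatto, P. Strack, and O. Tamuz. 2021. ``From Blackwell Dominance in Large Samples to R\'enyi Divergences and Back Again.'' \emph{Econometrica} 89: 475--506.
\item Nielsen, M., and R. T. Stewart. 2021. ``Persistent Disagreement and Polarization in a Bayesian Setting.'' \emph{British Journal for the Philosophy of Science} 72: 51--78.
\item Rouchon, P. 2011. ``Fidelity Is a Sub-Martingale for Discrete-Time Quantum Filters.'' \emph{IEEE Transactions on Automatic Control} 56: 2743--2747.
\item Schlee, E. E. 2001. ``The Value of Information in Efficient Risk-Sharing Arrangements.'' \emph{American Economic Review} 91: 509--524.
\item Seidenfeld, T., and L. Wasserman. 1993. ``Dilation for Sets of Probabilities.'' \emph{Annals of Statistics} 21: 1139--1154.
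\item Soklakov, A. N. 2020. ``Economics of Disagreement: Financial Intuition for the R\'enyi Divergence.'' \emph{Entropy} 22: 860.
\item Stewart, R. T., and M. Nielsen. 2022. ``Distention for Sets of Probabilities.'' \emph{Philosophy of Science} 89: 604--620.
\item Zanardo, E. 2017. ``How to Measure Disagreement?'' Working paper, Columbia University.
\end{list}

\end{document}
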